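\documentclass[12pt,a4paper,leqno]{article}

\usepackage[nottoc]{tocbibind}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\usepackage[linktocpage]{hyperref}

\numberwithin{equation}{subsection}

\swapnumbers
\theoremstyle{definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theorem1}{Theorem 1}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\Ex}{\mathbb E\,}
\newcommand{\F}{\mathcal F}
\newcommand{\La}{\Lambda}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\imp}{$\Longrightarrow$ }
\newcommand{\sif}{$\sigma$\nobreakdash-field}

\begin{document}

\title{Feldman's question on Boolean algebras of \sif s:\\
 a short deterministic proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Tsirelson, the noise-type completion of a noise-type
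Boolean algebra fills its closure exactly when the algebra is
classical. We give a short proof that needs no spectral space, no
higher chaos spaces and no random choice of \sif s. The main step is
to maximize a function on a finite Boolean algebra.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $B$ be a noise-type Boolean algebra of \sif s and $\Cl(B)$ its
closure. The elements of $\Cl(B)$ that have a complement in $\Cl(B)$
form the noise-type completion $C$. One calls $B$ classical if its
first chaos generates the whole \sif. (The definitions are recalled in
Sect.~\ref{1b}.) In 1971 Feldman \cite[Problem 1.9]{Fe} asked, in
other terms, whether $B=\Cl(B)$ forces classicality. It does, by the
following theorem of Tsirelson \cite[Theorem 1]{Ts3}.

\begin{theorem1}
For every noise-type Boolean algebra $B$, these three conditions are
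equivalent:

(a) $C=\Cl(B)$;

(b) $B$ is classical;

(c) the supremum of every sequence of elements of $B$ belongs to $C$.
\end{theorem1}

The difficulty lies in (c) \imp (b). Tsirelson first proved a form of
this implication in \cite{Ts99}. There he constructs the noise
semigroup, decomposes its stable part into chaos spaces of all orders,
and tests the hypothesis on a random sequence of \sif s drawn from a
product of Bernoulli measures. The proof in \cite{Ts3}, published in
\cite{Ts14} and descending from \cite{Ts03}, combines such a random
sequence with a counting function on the spectral space of $B$ and an
induction over the chaos spaces. Vidmar \cite{Vi} has carried the
spectral theory over to Boolean algebras of type I factors.

We use none of these tools. Under (c), the influences of disjoint
elements $z_1,z_2,\ldots\in B$ on a random variable $f$ tend to $0$.
But if $f$ is not measurable with respect to the first chaos, we can
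cut off, one after another, disjoint elements whose influences stay
away from $0$. Each of them comes from a finite maximization problem,
which weighs the influence of the piece cut off against the
nonclassical influence left in the remainder. This step (Proposition
\ref{split}) is the new part of the proof.

Several ingredients are borrowed. The operators $N_\pi$, their
monotonicity, and the projections $Q_{s\vee x}$ with their
factorization are in \cite[Sects.~2, 3]{Ts99}. Lemma \ref{total} is a
variant of \cite[Theorem 2.12]{Ts99}, proved here by a direct estimate
of Efron--Stein type \cite{ES}. Bounding increments by passing to a
maximal set is an old device, familiar from the Hahn decomposition and
from Nikishin's theorem \cite{Ni}. In the easy direction, the
complement is the one constructed in \cite{Ts3}, and the exponentials
are multiplicative integrals in the sense of \cite{TV}. No result of
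these papers is assumed in the proof.

The implication (a) \imp (c) holds because $x_1\vee\dots\vee x_n$
converges to $\sup_n x_n$. Section \ref{sec:1} proves (b) \imp (a).
Section \ref{sec:2} reduces (c) \imp (b) to Proposition \ref{split},
and Section \ref{sec:3} proves that proposition.

\section[The easy implication]{\raggedright The easy implication}
\label{sec:1}

\subsection{Preliminaries}
\label{1a}

Let $(\Omega,\F,P)$ be a probability space whose real Hilbert space
$H=L_2(\Omega,\F,P)$ is separable. The sub-\sif s of $\F$ containing
all null sets form a complete lattice $\La$, with least element $0$
and greatest element $1=\F$. For $x\in\La$ we put $H_x=L_2(x)$ and
denote by $Q_x=\Ex(\,\cdot\mid x)$ the orthogonal projection onto
$H_x$. Convergence $x_n\to x$ means that $Q_{x_n}\to Q_x$ strongly. By
martingale convergence, an increasing sequence converges to its
supremum.

We need two more standard facts. First, if $a_1,\dots,a_m\in\La$ are
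independent and generate $\F$, then multiplication identifies
$H_{a_1}\otimes\dots\otimes H_{a_m}$ with $H$, and
\begin{equation}\label{tensor}
Q_{u_1\vee\dots\vee u_m}(f_1\cdots f_m)=(Q_{u_1}f_1)\cdots(Q_{u_m}f_m)
\quad\text{for } u_i\le a_i,\ f_i\in H_{a_i}.
\end{equation}
Second, for every linear subspace $V\subset H$,
\begin{equation}\label{exp}
\{\E^{\I h}:h\in V\}\text{ is total in the complex space }
L_2(\sigma(V)).
\end{equation}
Indeed, by uniqueness of Fourier transforms, a function orthogonal to
these exponentials has conditional expectation $0$ given any finitely
many elements of $V$.

\subsection{Definitions}
\label{1b}

A \emph{noise-type Boolean algebra} is a distributive sublattice
$B\subset\La$, containing $0$ and $1$, in which every $x$ has a
complement $x'$ independent of $x$. We write $\Cl(B)$ for its closure
in $\La$, and
\[
C=\{x\in\Cl(B): x\wedge y=0\text{ and }x\vee y=1
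\text{ for some }y\in\Cl(B)\}.
\]
This set is the largest noise-type Boolean algebra between $B$ and
$\Cl(B)$ \cite[Theorem 2]{Ts1}, \cite[Theorem 1.7]{Ts14}, whence the
name \emph{noise-type completion}. Only the displayed description is
used below.

The \emph{first chaos} and the \sif\ it generates are
\[
H^{(1)}=\{h\in H: h=Q_xh+Q_{x'}h\text{ for all }x\in B\},
\qquad s=\sigma(H^{(1)}).
\]
The algebra $B$ is \emph{classical} if $s=1$
\cite[Definitions 1.2, 1.3]{Ts14}.

\subsection{From (b) to (a)}
\label{1c}

Assume $s=1$, and let $x_n\in B$ converge to $x\in\Cl(B)$. For
$h\in H^{(1)}$ put $Th=h-Q_xh$, so that $Q_{x'_n}h\to Th$. Let
$y=\sigma(TH^{(1)})$. Then $x\vee y\ge s=1$.

For $g\in H_x$ and $h\in H^{(1)}$, the variables $Q_{x_n}g$ and
$Q_{x'_n}h$ are independent. In the limit we get
$\Ex(g\,\E^{\I Th})=\Ex g\cdot\Ex\E^{\I Th}$. By \eqref{exp}, $x$ and
$y$ are independent, and so $x\wedge y=0$. Moreover,
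\[
Q_{x'_n}\E^{\I h}=\E^{\I Q_{x'_n}h}\,\Ex\E^{\I Q_{x_n}h}
\;\longrightarrow\;
\E^{\I Th}\,\Ex\E^{\I Q_xh}=Q_y\E^{\I h}
\quad\text{in }L_2.
\]
These exponentials are total, by \eqref{exp} and $s=1$. Hence
$x'_n\to y$. Thus $y\in\Cl(B)$, and $x\in C$.

\section[The hard implication: disjoint sequences]{\raggedright The hard
 implication: disjoint sequences}
\label{sec:2}

\subsection{Preliminaries: partitions}
\label{2a}

Elements $x,y\in B$ are \emph{disjoint} if $x\wedge y=0$; we write
$x\setminus y$ for $x\wedge y'$. A \emph{partition} of $x\in B$ is a
finite family of pairwise disjoint elements of $B$, called
\emph{blocks}, whose join is $x$. Zero blocks may be added or dropped
without effect. Any two partitions of $x$ have a common refinement.
The blocks of a partition of $1$ are independent, since each is
independent of the join of the others; so \eqref{tensor} applies to
them.

\begin{lemma}\label{product}
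For all $x,y\in B$,
\[
Q_xQ_y=Q_{x\wedge y}\quad\text{and}\quad
Q_{s\vee x}Q_{s\vee y}=Q_{s\vee(x\wedge y)}.
\]
\end{lemma}

\begin{proof}
Let $\pi$ consist of the blocks $x\wedge y$, $x\wedge y'$,
$x'\wedge y$, $x'\wedge y'$, and let $w\in\La$ satisfy
$w=\bigvee_{a\in\pi}(w\wedge a)$. If $u$ is a join of blocks then, by
\eqref{tensor}, $Q_{w\vee u}$ acts as the identity on the factors
$H_a$ with $a\le u$, and as $Q_{w\wedge a}$ on the other factors.
Hence $Q_{w\vee x}Q_{w\vee y}=Q_{w\vee(x\wedge y)}$. The choice $w=0$
gives the first formula.

Consequently the projections $Q_u$, $u\in B$, commute and preserve
$H^{(1)}$. Every $h\in H^{(1)}$ equals
$(Q_x+Q_{x'})(Q_y+Q_{y'})h=\sum_{a\in\pi}Q_ah$, and $Q_ah$ is
$(s\wedge a)$-measurable. So we may also choose $w=s$.
\end{proof}

\subsection{Influence}
\label{2b}

For $z\in B$ consider the projection
\[
D_z=I-Q_{z'}.
\]
We call $\|D_zf\|^2$ the \emph{influence} of $z$ on $f\in H$.
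Condition (c) enters the proof only through the next lemma.

\begin{lemma}\label{disjoint}
If $z_1,z_2,\ldots\in B$ are pairwise disjoint and $\sup_n z_n\in C$,
then $D_{z_n}f\to0$ for every $f\in H$.
\end{lemma}

\begin{proof}
Let $y\in\Cl(B)$ be a complement of $\sup_n z_n$. We claim that
$y\le z'$ for each $z=z_n$. Let $g\in H_z$ and $h\in H_{z'}$. By
\eqref{tensor} and Lemma \ref{product}, every $u\in B$ satisfies
\[
Q_u(gh)=(Q_ug)(Q_uh),\qquad Q_ug\in H_z,\qquad Q_uh\in H_{z'}.
\]
Letting $u\to y$, we get the same for $u=y$. Now $Q_yg$ is constant,
because $y\wedge z=0$. Hence $Q_y(gh)\in H_{z'}$. The products $gh$
are total in $H$, and the claim follows.

Thus $w_n=y\vee z_1\vee\dots\vee z_{n-1}$ satisfies $w_n\le z'_n$.
Since $w_n$ increases to $1$, we have
$\|D_{z_n}f\|\le\|f-Q_{w_n}f\|\to0$.
\end{proof}

\subsection{From (c) to (b)}
\label{2c}

Fix $f\in H$ with $\|f\|=1$. For $x\in B$ put
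\[
\phi(x)=\|f-Q_{x'}f\|^2,\qquad \psi(x)=\|f-Q_{s\vee x'}f\|^2.
\]
So $\phi(x)$ is the influence of $x$ on $f$, and $\psi(x)$ is the
influence that remains when the first chaos is known. The following
proposition holds for every $B$.

\begin{proposition}\label{split}
Let $x\in B$ and $0<t<\psi(x)$. Then there is $z\in B$ such that
\[
z\le x,\qquad \phi(z)>t,\qquad \psi(x\setminus z)>t.
\]
\end{proposition}

Its proof is given in Section \ref{sec:3}. Granting it, suppose that
$0<t<\psi(1)=\|f-Q_sf\|^2$. Apply the proposition to $1$ to get $z_1$,
then to $1\setminus z_1$ to get $z_2$, and so on. This yields
\begin{equation}\label{sequence}
\text{pairwise disjoint }z_1,z_2,\ldots\in B\text{ with }
\|D_{z_n}f\|^2>t\text{ for all }n.
\end{equation}
If (c) holds, Lemma \ref{disjoint} excludes such a sequence. Then
$f=Q_sf$ for every unit vector $f$, that is, $B$ is classical.

\section[The hard implication: an extremal choice]{\raggedright The hard
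 implication: an extremal choice}
\label{sec:3}

\subsection{Bounded total influence}
\label{3a}

Fix $x\in B$. For a partition $\pi$ of $x$ and $g\in H$ put
\[
N_\pi=\sum_{a\in\pi}D_a,\qquad
J_\pi(g)=\langle N_\pi g,g\rangle=\sum_{a\in\pi}\|D_ag\|^2.
\]
By Lemma \ref{product}, the projections $D_a$ commute, and
\begin{equation}\label{identity}
D_u+D_v-D_{u\vee v}=D_uD_v\quad\text{for }u,v\in B.
\end{equation}
So splitting a block into two parts $u,v$ adds the projection $D_uD_v$
to $N_\pi$. Every refinement is reached by finitely many such steps.
In particular, $N_\pi$ and $J_\pi$ increase under refinement.

\begin{lemma}\label{total}
Let $g\in H$ be such that $J=\sup_\pi J_\pi(g)$ is finite, where $\pi$
runs over the partitions of $x$. Then $g\in H_{s\vee x'}$.
\end{lemma}

\begin{proof}
Fix $\pi$. For a refinement $\rho$ of $\pi$, let $L_\rho$ be the
kernel of $N_\rho-N_\pi$. This operator is a finite sum of commuting
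projections, so it is at least $I$ on $L_\rho^\perp$. Therefore
$\operatorname{dist}(g,L_\rho)^2\le J_\rho(g)-J_\pi(g)$. The subspaces
$L_\rho$ decrease as $\rho$ is refined, so their intersection $L$
satisfies
\[
\operatorname{dist}(g,L)^2\le J-J_\pi(g).
\]
A suitable $\pi$ makes the right side arbitrarily small. It thus
suffices to show that $L\subset H_{s\vee x'}$.

Write $H=H_{x'}\otimes\bigotimes_{a\in\pi}H_a$. Whenever a block
$a\in\pi$ is split into two parts $u,v$, the operator $D_uD_v$
vanishes on $L$, by \eqref{identity}. This operator acts on the factor
$H_a$ alone, as
\[
(I-Q_v)(I-Q_u)=I-Q_u-Q_v+Q_0.
\]
Let $M_a\subset H_a$ be the common kernel of these operators, over all
splittings of $a$. Then
$L\subset H_{x'}\otimes\bigotimes_{a\in\pi}M_a$. The space $M_a$
contains the constants, and every $h\in M_a$ of mean zero satisfies
\[
h=Q_{a\wedge y}h+Q_{a\wedge y'}h=Q_yh+Q_{y'}h
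\quad\text{for all }y\in B,
\]
that is, $h\in H^{(1)}$. Hence $M_a\subset H_s$ for all $a$, and
$L\subset H_{s\vee x'}$.
\end{proof}

\subsection{Proof of Proposition \ref{split}}
\label{3b}

Suppose that no $z$ has the required properties. Fix $\eps$ with
$0<\eps<\psi(x)-t$. We claim that for every partition $\pi$ of $x$ the
set
\[
K_\pi=\{g\in H:\ \|f-g\|^2\le t,\ \ J_\pi(g)\le1/\eps\}
\]
is nonempty. Among the finitely many joins of blocks of $\pi$,
including $0$, choose $z$ that maximizes
\[
F(z)=\eps\,\phi(z)+\psi(x\setminus z).
\]
Put $y=x\setminus z$ and $g=Q_{z'}f$. We check that $g\in K_\pi$.

\emph{Comparing $z$ with $0$.} Since $F(z)\ge F(0)=\psi(x)$ and
$\phi(z)\le1$, we have $\psi(y)\ge\psi(x)-\eps>t$. Our supposition
then forces $\phi(z)\le t$, that is, $\|f-g\|^2\le t$.

\emph{Comparing $z$ with $z\vee a$.} For a block $a\in\pi$ we have
$D_ag=Q_{z'}f-Q_{(z\vee a)'}f$, and therefore
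\[
\|D_ag\|^2=\phi(z\vee a)-\phi(z).
\]
This is $0$ if $a\le z$. Otherwise $a\le y$, and $F(z\vee a)\le F(z)$
gives
\[
\eps\,\|D_ag\|^2\le\psi(y)-\psi(y\setminus a)=\|R_af\|^2,
\quad\text{where } R_a=Q_{s\vee y'\vee a}-Q_{s\vee y'}.
\]
Distinct blocks $a,b$ satisfy $(y'\vee a)\wedge(y'\vee b)=y'$, so
$R_aR_b=0$ by Lemma \ref{product}. Thus the projections $R_a$ are
mutually orthogonal, and summing over $a$ gives
$\eps J_\pi(g)\le\|f\|^2=1$. The claim is proved.

The sets $K_\pi$ are closed, bounded and convex, hence weakly compact,
and they decrease under refinement. So they have a common point $g$.
By Lemma \ref{total}, $g\in H_{s\vee x'}$. Then
$\psi(x)\le\|f-g\|^2\le t$, a contradiction. This proves Proposition
\ref{split}, and with it Theorem 1. \qed

\subsection{A by-product}
\label{3c}

The argument also measures how far a single random variable is from
being classical.

\begin{proposition}
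For every noise-type Boolean algebra $B$ and every $f\in H$,
\[
\|f-Q_sf\|=\sup_{(z_n)}\,\limsup_{n\to\infty}\|f-Q_{z'_n}f\|,
\]
where $(z_n)$ runs over all pairwise disjoint sequences in $B$.
\end{proposition}

\begin{proof}
The inequality ``$\le$'' follows from \eqref{sequence} by scaling.
Conversely, let $(z_n)$ be pairwise disjoint. Every $h\in H^{(1)}$ has
mean zero, so the vectors $Q_{z_n}h$ are projections of $h$ onto the
mutually orthogonal spaces $H_{z_n}\ominus H_0$, and tend to $0$. Hence
\[
\|D_{z_n}\E^{\I h}\|\le\|\E^{\I h}-\E^{\I Q_{z'_n}h}\|
\le\|Q_{z_n}h\|\to0.
\]
By \eqref{exp}, $D_{z_n}Q_sf\to0$, which gives ``$\ge$''.
\end{proof}

\end{document}
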